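\documentclass{llncs}
\usepackage{a4wide,amsmath,amssymb}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\be{\mathbf{e}}
\def\aut{\mathrm{Aut}}

\title{Hurwitz mobiles for arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Duchi, Poulalhon and Schaeffer encoded by Hurwitz mobiles the coverings of the sphere whose branch points are all simple except two. We remove the simplicity assumption, with a bijection that records the order of every critical point, in every genus. In genus 0 and for distinct critical values, the mobiles defined by local rules alone encode the nodal coverings counted by double Hurwitz numbers with completed cycles. A second bijection, which needs neither a marked sheet nor a shift equivalence, gives a cancellation-free formula for all these genus 0 numbers and extends the bijective proof of Hurwitz's formula to completed cycles. For general ramification the planar mobiles obey one non-local condition, and we show that no context-free family of trees can replace them.
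\end{abstract}

\section{Introduction}

Double Hurwitz numbers count branched coverings of the sphere with prescribed ramification over two points and simple ramification elsewhere. Duchi, Poulalhon and Schaeffer \cite{DPS} proved that in genus 0 these coverings, with a marked sheet, are in bijection with shift-equivalence classes of \emph{free Hurwitz mobiles}. These are trees of polygons in which each simple branch point appears as an edge. In higher genus they obtained one-face mobiles subject to a coherence condition. They also observed that their construction applies to non-simple branch points, if one prescribes only the \emph{number} of preimages of each. The orders of the critical points are then not local parameters of the mobile.

Tree models that keep these orders are known in special cases. If one branch point has a single preimage, there are the cacti of Goulden and Jackson \cite{GJ} and the multi-noded trees of Du and Liu \cite{DL}. If there is a single critical point outside the two special fibers, there are weighted plane trees \cite{Koch,GT,LS}. For several critical points of arbitrary orders, the best understood numbers are the double Hurwitz numbers with \emph{completed cycles}. They include some nodal coverings, and they are the stationary relative Gromov--Witten invariants of the sphere \cite{OP,SSZ}. Their piecewise polynomiality \cite{SSZ}, quasi-polynomiality \cite{KLPS} and generating series \cite{BDKS} have been obtained with the infinite wedge; see also \cite{BDKLM,HK} for related results.

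In this article we extend the bijection of \cite{DPS} to critical points of any order. We obtain the following.
\begin{description}
\item[a.] A bijection for all coverings of the sphere, of any genus and any ramification, in which a critical point of order $e$ becomes a node of degree $e$ (Theorem~\ref{thm:all}). Besides coherence, which is automatic in genus 0, its image is described by one condition, the absence of \emph{collisions}.
\item[b.] In genus 0 and for distinct critical values, a bijection onto \emph{all} mobiles (Theorem~\ref{thm:free}). Those with collisions account for nodal coverings, with exactly the multiplicities of completed cycles. The planar bijection of \cite{DPS} is the case where all nodes have degree 2.
\item[c.] A version without marked sheet or shift equivalence. It expresses every genus 0 double Hurwitz number with completed cycles as a sum of positive terms (Corollary~\ref{cor:forest}), and it gives a formula that specializes to Hurwitz's (Corollary~\ref{cor:hurwitz}).
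\item[d.] A proof that for arbitrary ramification the planar mobiles cannot be replaced by a context-free family of trees (Proposition~\ref{pro:no}).
\end{description}

The construction of \cite{DPS}, like that of Bouttier, Di Francesco and Guitter \cite{BDG} on which it is based, labels vertices by their distance to a marked vertex. We label edges instead, and we only let a path leave a vertex by one of the two edges next to the one by which it arrived. At a simple critical point this changes nothing. At a higher one it is what turns the order into a degree. The rest of the method is borrowed. We cut along a tree of geodesics as in \cite{BDG,DPS}, with vertex splitting as in \cite{BC}. For \textbf{c.} we replace the marked vertex by a shortest cycle separating two faces, as is done for annular maps in \cite{BF,BG}.

\section{Statement of the main bijections}

\subsection{Galaxies and completed Hurwitz numbers}

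Fix an integer $k\geq1$ and two compositions $\bx=(x_1,\ldots,x_m)$ and $\by=(y_1,\ldots,y_n)$ of $d$. The elements of $\mathbb Z/k\mathbb Z$ are called \emph{colors}.

A \emph{galaxy of genus $g$} is a map on the closed oriented surface of genus $g$ with the following data.
\begin{itemize}
\item Its faces are white faces $W_1,\ldots,W_m$ and black faces $B_1,\ldots,B_n$. Each edge is directed, with a white face on its right and a black face on its left.
\item Each vertex $v$ has a color $c(v)$. Each edge $f$ from $u$ to $v$ has a positive integer length $|f|\equiv c(v)-c(u)\pmod k$.
\item The perimeter of $W_i$ is $kx_i$ and that of $B_j$ is $ky_j$.
\end{itemize}
We call $x_i$ and $y_j$ the \emph{sizes} of these faces. The \emph{charge} of a set of faces is its total white size minus its total black size. The \emph{order} of a vertex is half its degree. A galaxy is \emph{rooted} if one edge is distinguished.

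Galaxies are the usual pictures of coverings \cite[Chapter 1]{LZ}. Take a covering of the Riemann sphere with numbered zeros of orders $\bx$, numbered poles of orders $\by$, and all other critical values among the $k$th roots of unity. The galaxy is the preimage of the clockwise unit circle. Its vertices are the critical points on that preimage, possibly with some marked regular points above the roots of unity. The color of a vertex is its image, and its order is the local degree. Conversely, a galaxy determines the covering and its marked points. These are the galaxies of \cite{DPS}, with faces numbered and unmarked vertices of degree 2 erased.

Let $\be=(e_c)$ be positive integers indexed by the colors, with $\sum_c(e_c-1)=m+n-2$. A \emph{nodal covering} of orders $\be$ is a family of planar galaxies, whose faces taken together are the $W_i$ and $B_j$, with two properties.
\begin{itemize}
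\item Join each member of the family to each color by one edge for each vertex of that color it contains. The resulting graph is a tree.
\item If the vertices of color $c$ have orders $\rho_1,\ldots,\rho_s$, then $\rho_1+\cdots+\rho_s+s-1=e_c$.
\end{itemize}
Its \emph{multiplicity} is the product over the colors of
\begin{equation}\label{eq:mult}
\frac{(e_c-1)!\;\rho_1\cdots\rho_s}{(\rho_1+\cdots+\rho_s)!}.
\end{equation}
We denote by $\bar H(\bx,\by;\be)$ the number of nodal coverings, each weighted by its multiplicity divided by its number of automorphisms.

The numbers (\ref{eq:mult}) are the genus 0 completion coefficients of \cite{OP}, so $\bar H$ is the connected genus 0 double Hurwitz number with completed cycles \cite{OP,SSZ}, with numbered zeros and poles. We shall only use the definition just given.

A nodal covering with a single member is an ordinary covering and has multiplicity 1. There are no others if all $e_c\leq2$. There are no others either if $(\bx,\by)$ is \emph{non-resonant}, meaning that no proper non-empty set of faces has charge 0.

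The multiplicities have a simple meaning. A \emph{degenerate galaxy} is defined like a planar galaxy with one vertex of each color, except that a loop having $W_1$ on its left side may have length 0.

\begin{proposition}\label{pro:deg}
The number of degenerate galaxies with vertex orders $\be$, weighted by $1/|\aut|$, is $\bar H(\bx,\by;\be)$.
\end{proposition}

\subsection{Corner distances}

A corner of a galaxy $G$ lies between an incoming edge $a$ and an outgoing edge $f$. We write it $a\to f$, and call it white or black according to its face. The \emph{corner graph} $D$ is the directed graph whose vertices are the edges of $G$ and whose arcs are the corners. It is drawn on the surface as the medial graph of $G$. Each edge of $G$ is entered by one white and one black corner, and is left by one of each. Thus $D$ is Eulerian, hence strongly connected. The length $|C|$ of a cycle of $D$ is the sum of the lengths of the edges it visits.

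Let $f_0$ be a root edge. The \emph{corner distance} $\delta(f)$ is the minimum of $|f_0|+\cdots+|f_{j-1}|$ over the paths $f_0\to\cdots\to f_j=f$ of $D$. The \emph{weight} of a corner is the non-negative integer
\begin{equation}\label{eq:w}
w(a\to f)=\frac{\delta(a)+|a|-\delta(f)}{k}.
\end{equation}
Every edge other than $f_0$ is entered by a corner of weight 0.

A \emph{selection} is a choice of one corner entering each edge, except the root edge if there is one. The \emph{geodesic selection} of a rooted galaxy takes the black corner if it has weight 0, and the white one otherwise.

\subsection{Frames and mobiles}

A \emph{polygon} of size $z$ is a directed cycle of $kz$ unit steps, whose points are colored $0,1,\ldots,k-1,0,\ldots$ in this order. White polygons are drawn clockwise and black ones counterclockwise. A \emph{frame} consists of
\begin{itemize}
\item white polygons $W_i$ of sizes $x_i$ and black polygons $B_j$ of sizes $y_j$;
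\item a non-empty set of colored \emph{nodes};
\item \emph{legs}, each joining a node to a point of the same color on a polygon, with at most one leg per point.
\end{itemize}
The legs of each node form a non-empty, cyclically ordered set. A leg is white or black according to its polygon. The legs cut the polygons into \emph{segments}.

Once its polygons are filled, a frame is a ribbon graph. We call its boundary components \emph{contours}, and we follow them so that white polygons are traversed forwards and black ones backwards. The \emph{height} along a contour increases by 1 at each white step and decreases by 1 at each black step. The visits of a contour to the nodes are its \emph{marks}.

A \emph{frame of genus $g$} is a frame with one contour whose ribbon graph has genus $g$. A \emph{mobile of genus $g$} is such a frame with integer weights on its legs, subject to three local rules.
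\begin{itemize}
\item[(M1)] White legs have weight $\geq0$ and black legs have weight $>0$.
\item[(M2)] At each node, the white legs and the black legs have the same total weight.
\item[(M3)] The weights at each polygon add up to its size.
\end{itemize}
The \emph{drop} of a leg is the height at the end of the segment arriving at it, minus the height at the start of the segment leaving it. Here segments are directed like their polygon. A mobile is \emph{coherent} if every leg of weight $w$ has drop $kw$.

Every mobile of genus 0 is coherent. Indeed, remove a leg of weight $w$ from the tree. By (M2) and (M3), the part containing its polygon has charge $w$ if the leg is white and $-w$ if it is black. Going around that part changes the height by $k$ times its charge.

Along each contour, match white steps with later black steps as parentheses, cyclically. If there is only one contour, all steps are matched.

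A \emph{split frame} is a frame with two components, both trees, possibly reduced to one polygon. The first contains $W_1$ and has some charge $\ell>0$. The second contains $B_1$. The unmatched steps form a directed cycle of $k\ell$ white steps on the first contour, and one of $k\ell$ black steps on the second. A split frame also carries a \emph{twist}, which is one of the $\ell$ identifications of these two cycles that respect directions and colors. A \emph{split mobile} is a split frame with weights satisfying (M1)--(M3), except that the totals at $W_1$ and $B_1$ are $x_1-\ell$ and $y_1-\ell$.

In both cases, glue the matched steps, and apply the twist if there is one. A \emph{collision} is a pair of marks that are glued together. For two marks on the same contour, this means that a stretch from one to the other ends at its initial height without going below it.

\subsection{The bijections $\Phi$ and $\Psi$}

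A selection in a galaxy defines a frame as follows. Put in each face a copy of its boundary, as a polygon. Turn each vertex into a node. Draw a leg through each corner that is \emph{not} selected, and erase the edges.

For a rooted galaxy $G$, let $\Phi(G)$ be the frame of the geodesic selection, with the weights (\ref{eq:w}). For an unrooted planar galaxy, Lemma~\ref{lem:split} below constructs a canonical selection and weights from a shortest cycle separating $W_1$ from $B_1$. We denote the resulting split mobile by $\Psi(G)$.

\begin{theorem}\label{thm:all}
Let $g$, $k$, $\bx$ and $\by$ be arbitrary.
\begin{itemize}
\item[(i)] $\Phi$ is a bijection from rooted galaxies of genus $g$ to coherent mobiles of genus $g$ without collision.
\item[(ii)] $\Psi$ is a bijection from planar galaxies to split mobiles without collision.
\end{itemize}
A vertex of color $c$ and order $e$ becomes a node of color $c$ and degree $e$. The only exception is the origin of the root edge in (i), which gets degree $e+1$.
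\end{theorem}

\begin{theorem}\label{thm:free}
Consider objects with exactly one vertex, or one node, of each color.
\begin{itemize}
\item[(i)] $\Phi$ is a bijection from rooted degenerate galaxies to all mobiles of genus $0$.
\item[(ii)] $\Psi$ is a bijection from degenerate galaxies to all split mobiles.
\end{itemize}
Orders and degrees correspond as in Theorem~\ref{thm:all}.
\end{theorem}

Suppose that all nodes have degree 2 and distinct colors. Each node is then either an edge of positive weight between a white and a black polygon, or an edge of weight 0 between two white polygons. We recover the mobiles of \cite{DPS}, and $\Phi$ is their mapping.

A coherent mobile of this kind has no collision. The two marks of a positive edge have different heights, and a stretch ending at a mark of a zero edge ends with an ascent. Theorems~\ref{thm:all}(i) and~\ref{thm:free}(i) thus contain Theorems 1 and 4 of \cite{DPS}. The $k$ elements of a shift-equivalence class correspond to the $k$ possible colors of the marked vertex.

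\section{Enumerative consequences}

\subsection{A forest formula for completed cycles}

The \emph{shape} of a mobile, split or not, is its underlying abstract graph on the polygons and nodes. In genus 0 the shape is a forest, so it determines the weights. Let $\mathcal F(\bx,\by;\be)$ be the set of shapes of split mobiles having one node of each color $c$, of degree $e_c$. For such a shape $F$, let $\ell(F)$ be the charge of the tree containing $W_1$. Let $\mathcal T(\bx,\by;\be)$ be the analogous set of shapes of mobiles of genus 0.

\begin{corollary}\label{cor:forest}
If $\sum_c(e_c-1)=m+n-2$, then
\begin{equation}\label{eq:forest}
\bar H(\bx,\by;\be)=\prod_c(e_c-1)!\sum_{F\in\mathcal F(\bx,\by;\be)}\ell(F)\prod_{i=1}^m x_i^{\deg W_i-1}\prod_{j=1}^n y_j^{\deg B_j-1}.
\end{equation}
If $\sum_c(e_c-1)=m+n-1$, and $\be-\mathbf 1_c$ denotes $\be$ with $e_c$ lowered by one, then
\begin{equation}\label{eq:tree}
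\sum_{c:\,e_c\geq2}(e_c-1)\,\bar H(\bx,\by;\be-\mathbf 1_c)=\prod_c(e_c-1)!\sum_{T\in\mathcal T(\bx,\by;\be)}\prod_{i=1}^m x_i^{\deg W_i-1}\prod_{j=1}^n y_j^{\deg B_j-1}.
\end{equation}
\end{corollary}
\begin{proof}
Distinguish a point of color 0 on each polygon, and on the boundary of each face. This removes all automorphisms and multiplies the weighted counts by $\prod x_i\prod y_j$.

Given a shape, the node of color $c$ has $(e_c-1)!$ cyclic orders. A leg can be attached to a polygon of size $z$ in $z$ ways. These choices are independent, because the legs of a polygon have different colors. A split mobile also has $\ell(F)$ possible twists. Now apply Theorem~\ref{thm:free} and Proposition~\ref{pro:deg}. In (\ref{eq:tree}), the factor $e_c-1$ is the number of possible root edges at the vertex of color $c$. \hfill$\Box$
\end{proof}

Each weight in a shape is, up to sign, the charge of a set of polygons, and so is $\ell(F)$. The set $\mathcal F(\bx,\by;\be)$ is therefore constant on each chamber of non-resonant pairs $(\bx,\by)$. On such a chamber, (\ref{eq:forest}) writes the number of ordinary coverings with critical points of orders $\be$ as a polynomial. Each term is a monomial times a linear form that is positive on the chamber. When all $e_c=2$, formula (\ref{eq:tree}) gives the chamber formula of \cite{DPS}.

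For example, let $\bx=(d)$. Every node has a white leg, so it is adjacent to $W_1$. Hence $B_1$ is isolated and the other black polygons are leaves. There are $(n-1)!/\prod_c(e_c-1)!$ shapes, and
\[
\bar H((d),\by;\be)=(n-1)!\,d^{k-1}.
\]
For $\by=1^d$ this is the count proved bijectively in \cite{DL}.

For a resonant example, let $\bx=\by=(1,1,1)$ and $\be=(3,3)$. There are 12 shapes, so (\ref{eq:forest}) gives $48$. The covering $z\mapsto z^3$ accounts for $3!\,3!/3=12$ of these, and chains of three spheres of degree 1 account for the other $36$.

\subsection{Hurwitz's formula for completed cycles}

Fix $a\geq1$. A \emph{core} is a tree on $W_1,\ldots,W_m$ and unlabeled nodes, in which every edge joins a node to some $W_i$. Each node $v$ has degree between $2$ and $a+1$. The edges carry non-negative integer weights, which add up to $a+1-\deg v$ at $v$. For fixed $a$ and $m$ there are finitely many cores. Given a core, let $w_i$ be the total weight at $W_i$, and put
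\[
n_1=\frac{x_1-1-w_1}{a},\qquad n_i=\frac{x_i-w_i}{a}\quad(i\geq2).
\]

\begin{corollary}\label{cor:hurwitz}
If $ak=m+d-2$, then
\[
\bar H(\bx,1^d;(a+1)^k)=(d-1)!\,k!\sum_{\rm cores}\ \prod_v\frac{a!}{(a+1-\deg v)!}\ \prod_{i=1}^m\frac{x_i^{\,n_i+\deg W_i-1}}{n_i!},
\]
where the sum is over the cores for which all the $n_i$ are non-negative integers.
\end{corollary}
\begin{proof}
The weights at $B_1$ add up to $1-\ell$, so $\ell=1$ and $B_1$ is isolated. The other black polygons are leaves of weight 1. Remove all black polygons, and then the nodes with a single white leg; such a leg has weight $a$. What remains is a core, and $n_i$ nodes have been removed from $W_i$.

Given the core, the nodes can be colored in $k!/\prod n_i!$ ways. The $d-1$ black leaves can then be distributed in
\[
\frac{(d-1)!}{a!^{\,n_1+\cdots+n_m}\prod_v(a+1-\deg v)!}
\]
ways. Substitute in (\ref{eq:forest}). \hfill$\Box$
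\end{proof}

For $a=1$ the cores are the trees on $m$ labeled vertices, with all weights 0. Cayley's formula $\sum\prod x_i^{\deg W_i-1}=d^{m-2}$ then gives Hurwitz's formula
\[
\bar H(\bx,1^d;2^k)=d!\,k!\,d^{m-3}\prod_{i=1}^m\frac{x_i^{x_i}}{x_i!}.
\]

\subsection{No context-free model for arbitrary ramification}

One would like local rules to suffice also when several critical points share a color. The classical Latt\`es coverings show that they cannot.

\begin{proposition}\label{pro:no}
Let $N_j$ be the number of connected coverings of degree $2j+1$ with four given branch points, each of type $(2^j,1)$. They all have genus $0$. For every non-zero integer polynomial $P$, the series $\sum_jP(j)N_jz^j$ is not algebraic.
\end{proposition}

A family of trees with a finite unambiguous context-free specification has an algebraic series. So no such family is in size-preserving bijection with these coverings, even after marking a fixed number of sheets or critical points.

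\begin{proof}
The genus is given by the Riemann--Hurwitz formula. Put $d=2j+1$. Four involutions with product 1 and no other relation generate $\Gamma=\mathbb Z^2\rtimes\{\pm1\}$.

A subgroup of odd index $d$ in $\Gamma$ is generated by a sublattice $L$ of index $d$ and one element $u\mapsto t-u$. Since 2 is invertible on $\mathbb Z^2/L$, we can make $t=0$ by conjugation. For the same reason, each of the four involutions has exactly one fixed point on $\mathbb Z^2/L$. Hence $N_j$ is the number of sublattices of index $d$, which is the sum $\sigma(d)$ of the divisors of $d$.

By a theorem of Fatou \cite{Fatou}, an algebraic series with integer coefficients and radius of convergence 1 is rational, with poles at roots of unity. If our series were algebraic, $\sigma(d)/d$ would thus be, for large $d$, a rational function on each odd residue class modulo some even integer. As $\sigma(d)/d\leq1+\log d$, it would be bounded on the odd integers. But it is at least $\prod_{p\mid d}(1+1/p)$, which is unbounded. \hfill$\Box$
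\end{proof}

\section{The proof that $\Phi$ and $\Psi$ are bijective}

We first forget the weights, and show that frames correspond to galaxies equipped with a suitable selection (Lemmas~\ref{lem:open} and~\ref{lem:ties}). We then show that in each galaxy exactly one of these selections admits weights (Lemmas~\ref{lem:root} and~\ref{lem:split}). This proves both theorems. Proposition~\ref{pro:deg} is proved last.

\subsection{Selections and frames}

A selection is \emph{connected} if the selected corners form a connected spanning subgraph of $D$. In the rooted case this subgraph is then a tree directed away from $f_0$. In the unrooted case it has a single cycle, which is directed, and from which every vertex can be reached. A simple directed cycle of $D$ in the sphere is \emph{separating} if it has $W_1$ on its right side and $B_1$ on its left side.

\begin{lemma}\label{lem:open}
Taking the frame of a selection gives a bijection
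\begin{itemize}
\item[(i)] from rooted galaxies of genus $g$ with a connected selection, to frames of genus $g$ without collision;
\item[(ii)] from planar galaxies with a connected selection whose cycle is separating, to split frames without collision.
\end{itemize}
The same holds if colors are dropped, edges and segments have positive real lengths, and twists are arbitrary direction-preserving isometries.
\end{lemma}
\begin{proof}
\emph{Opening.} At each vertex $v$, group each incoming edge $a$ with the outgoing edges $f$ whose selected corner is $a\to f$. The origin of the root edge forms a group by itself. The groups are intervals in the cyclic order around $v$, and the corners between consecutive groups are the unselected ones.

Pull each group slightly away from $v$, and keep it tied to $v$ by a new edge, called a \emph{spoke}. The edges of the galaxy now form an embedded directed graph $\Theta$, and each vertex of $\Theta$ has exactly one spoke. In case (i), $\Theta$ is a tree. In case (ii) it is connected with one cycle, which follows the selected cycle $C$.

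Draw the frame $M$ with its nodes at the former vertices. Legs and spokes alternate around each node. So each segment borders a region whose other sides are two legs, two spokes, and a directed path of $\Theta$ of which the segment is a copy. These regions fit together along the spokes into annuli, each lying between a contour of $M$ and a contour of $\Theta$. A polygon without legs is separated from $\Theta$ by an annulus without spokes. Hence $M$ has as many contours as $\Theta$.

In case (i), $M$ has one contour and its complement is a disc, so it has genus $g$. In case (ii), $M$ is planar with one contour on each side of $C$, so it consists of two trees.

Following a contour of $M$ amounts to following $\Theta$, forwards along white sides and backwards along black sides. Two matched steps are thus the two sides of one step of $\Theta$. The unmatched steps are the two sides of the cycle. This defines the twist, and shows that the tree on the right has charge $|C|/k$. Distinct marks are tied to distinct vertices of $\Theta$, so there is no collision.

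\emph{Closing.} Let $M$ be a frame without collision. Attach an annulus to each contour, and draw a spoke across it from each mark. Glue the outer boundary according to the matching and the twist. In case (i), the outer boundary becomes the plane tree $\Theta$ coded by the height, rooted at the minimum, and the surface has genus $g$. In case (ii), it becomes a directed cycle with plane trees growing out of both sides, and the surface is a sphere.

The contour can switch between white and black steps only at a mark. So each leaf of $\Theta$ carries a mark, and so does each sector between two consecutive outgoing edges. No point carries two marks. Take the marked points as the vertices of $\Theta$. The root then has degree 1. Every other vertex has one incoming edge and one of the following:
\begin{itemize}
\item no outgoing edge;
\item one outgoing edge, with the spoke on one side;
\item two outgoing edges, with the spoke between them.
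\end{itemize}
Thus every edge except the root edge follows the preceding edge of $\Theta$ through exactly one sector that has no spoke. Select these sectors.

The spokes form disjoint stars centered at the nodes. Contract them and erase $M$. The regions around each polygon merge with it into a face of the same perimeter. Each edge has white on its right and black on its left. Along a contour, height and color agree modulo $k$ up to a constant, so the edge lengths satisfy the required congruences. We obtain a galaxy with a connected selection.

Contracting the spokes and pulling the groups apart undo each other. Moreover $\Theta$ is determined by the heights and the twist. The two constructions are therefore mutually inverse. Integrality and colors were used only for the congruences, which gives the last assertion. \hfill$\Box$
\end{proof}

Each outgoing edge at a vertex gives one leg, except the root edge, which gives two. This is the correspondence between orders and degrees stated in the theorems.

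\subsection{Resolving collisions}

\begin{lemma}\label{lem:ties}
In genus $0$, with one vertex or node of each color, Lemma~\ref{lem:open} holds with degenerate galaxies in place of galaxies, and without the condition on collisions.
\end{lemma}
\begin{proof}
For a small $\varepsilon>0$, define perturbed sizes by
\[
\tilde x_1=x_1-(m+n-1)\varepsilon,\qquad \tilde x_i=x_i+\varepsilon\quad(i\geq2),\qquad \tilde y_j=y_j-\varepsilon.
\]
No proper non-empty set of faces has perturbed charge 0. If such a set had charge 0, its perturbed charge is positive exactly when it avoids $W_1$. We also note that the length of a loop is $k$ times the charge of its right side. This follows by subtracting the black perimeters from the white ones on that side.

Take a degenerate galaxy with a selection as in Lemma~\ref{lem:open}. Its dual graph is connected and bipartite, so we can change the edge lengths by $O(\varepsilon)$ to obtain the perturbed sizes. A loop of length 0 has $W_1$ on its left, so its length becomes positive. Lemma~\ref{lem:open} then applies, and the underlying graph of the frame is a forest. In particular the legs of each polygon have different colors. They therefore stay at different points as $\varepsilon\to0$, and the unperturbed frame is well defined.

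Conversely, take any frame of genus 0 or any split frame. Change the segment lengths and the twist by $O(\varepsilon)$ to obtain the perturbed sizes. Marks of different nodes have different colors. Hence they cannot collide, and their relative heights, or their order on the cycle, are unaffected by the perturbation.

Between two different marks of the same node, the contour goes entirely around some of the branches at that node, but not all. The change of height is $k$ times the perturbed charge of a proper non-empty set of polygons. It is non-zero, and it does not depend on how the segments were perturbed.

The perturbed frame thus has no collision. The map and the selection obtained by closing it depend only on the relative heights of the marks and on their order along the cycle. So they do not depend on the choices made. As $\varepsilon\to0$, the edge lengths tend to non-negative integers with the required congruences. An edge of limit length 0 joins vertices of the same color, so it is a loop. Its perturbed length is positive, so $W_1$ is on its left. The limit is a degenerate galaxy.

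The two constructions are mutually inverse, because their perturbed versions are. \hfill$\Box$
\end{proof}

\begin{lemma}\label{lem:pos}
In a galaxy, degenerate or not, every directed cycle of $D$ has positive length.
\end{lemma}
\begin{proof}
Suppose that a simple directed cycle has length 0. The galaxy is then planar, and the cycle visits only loops. A loop is a closed curve that meets $D$ only at its midpoint, so the cycle cannot cross it. The cycle therefore enters and leaves each loop by corners that are both white or both black. It is then the boundary of a face. But faces have positive perimeter. \hfill$\Box$
\end{proof}

\subsection{The canonical selections}

In this subsection the galaxy may be degenerate.

\begin{lemma}\label{lem:root}
In a rooted galaxy, the geodesic selection is the only connected selection whose frame underlies a coherent mobile. The weights of this mobile are given by (\ref{eq:w}).
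\end{lemma}
\begin{proof}
Given a connected selection, let $\delta'(f)$ be the length of the path of $\Theta$ from the root to the origin of $f$. By the proof of Lemma~\ref{lem:open}, the leg through a corner $a\to f$ has drop $\delta'(a)+|a|-\delta'(f)$. This expression vanishes on selected corners.

If the frame underlies a coherent mobile, the expression is non-negative on all corners. Summing along paths gives $\delta'\leq\delta$, hence $\delta'=\delta$. By (M1), a black corner of weight 0 cannot be a leg. So the selection is the geodesic one.

Conversely, a cycle of corners of weight 0 would have length 0, which Lemma~\ref{lem:pos} excludes. Hence the geodesic selection has no cycle, so it is connected, and $\delta'=\delta$. For the same reason the two corners entering $f_0$ have positive weight. This gives (M1). Summing (\ref{eq:w}) around a vertex gives (M2), and summing it around a face gives (M3). \hfill$\Box$
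\end{proof}

\begin{lemma}\label{lem:split}
An unrooted planar galaxy has exactly one connected selection whose cycle is separating and whose frame underlies a split mobile.
\end{lemma}
\begin{proof}
A \emph{flow of value $\ell$} is a real function $w$ on the corners with two properties. The white and the black corners have the same total at each vertex. The total in each face is its size, diminished by $\ell$ for $W_1$ and $B_1$.

Direct each white corner from its face to its vertex, and each black corner from its vertex to its face. This gives the planar dual of $D$, and its edges cross those of $D$ from right to left. Flows are the functions with a prescribed divergence on this connected graph. So flows of every value exist, and two flows of the same value differ by a function of the form $p(a)-p(f)$.

The total $w(C)$ on a simple directed cycle $C$ of $D$ is the total divergence on its right. Comparing with the flow $(a\to f)\mapsto|a|/k$, which has value 0, we get
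\begin{equation}\label{eq:cycle}
w(C)=|C|/k-\ell\,\iota(C),
\end{equation}
where $\iota(C)=1$ if $C$ is separating, and $\iota(C)\in\{0,-1\}$ otherwise.

Extend the weights of a split mobile by 0 on the selected corners. We obtain a flow $w\geq0$ with the following property.
\begin{itemize}
\item[$(*)$] Every edge is entered by a corner of weight 0. The black corner is selected if it has weight 0, and the white one is selected otherwise.
\end{itemize}
Conversely, suppose that a flow $w\geq0$ satisfies $(*)$ for a connected selection with a separating cycle $C$. Its value is $|C|/k$ by (\ref{eq:cycle}). It is supported on a forest, so it is integral. It therefore defines a split mobile.

At each vertex of $D$, the black corner arrives on the left of the white one. So $(*)$ has two consequences.
\begin{itemize}
\item[(A)] No selected corner arrives from the right side onto a simple directed cycle of weight 0.
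\item[(B)] No corner of weight 0 arrives from the left side onto a selected cycle.
\end{itemize}

\emph{Uniqueness.} Take two solutions, with flows $w,w'$, values $\ell,\ell'$ and cycles $C,C'$. By (\ref{eq:cycle}), $w(C')=\ell'-\ell$ and $w'(C)=\ell-\ell'$. Both are non-negative, so both vanish.

Start on $C'$ and follow the first selection backwards. By (A) we never enter the open right side of $C'$, and we end up going around $C$. So that side is disjoint from $C$. It is connected and contains $W_1$, hence it lies in the right side of $C$. By symmetry, $C=C'$.

Write $(w-w')(a\to f)=p(a)-p(f)$. The function $p$ is constant on $C$. It is non-decreasing along the first selection and non-increasing along the second. Both selections reach every vertex of $D$ from $C$, so $p$ is constant. Thus $w=w'$, and the selections agree by $(*)$.

\emph{Existence.} Separating cycles exist, for instance the boundary of $W_1$. Let $k\ell$ be their minimal length. Among the separating cycles of this length, choose $C_0$ with a left side that is minimal for inclusion.

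Let $w_1$ be a flow of value $\ell$. By (\ref{eq:cycle}) and Lemma~\ref{lem:pos}, every simple directed cycle has $w_1(C)\geq0$. Equality holds exactly for the shortest separating cycles. Let $p(f)$ be the least $w_1$-weight of a path to $f$ from a fixed vertex of $C_0$, and set
\[
w(a\to f)=w_1(a\to f)+p(a)-p(f).
\]
This is a non-negative flow of value $\ell$. It vanishes on $C_0$, and every vertex of $D$ can be reached from every vertex of $C_0$ by a path of weight 0. So $(*)$ defines a selection.

Let $C$ be a selected cycle. It has weight 0, so it is a shortest separating cycle. Suppose that some corner of $C_0$ lies on the left of $C$. Extend it by a path of weight 0 until it first meets $C$. This contradicts (B). So the open left side of $C$ is disjoint from $C_0$. It contains $B_1$, hence it lies in the left side of $C_0$. By minimality, $C=C_0$.

Every component of a selection contains a cycle. The selection is therefore connected, with cycle $C_0$. \hfill$\Box$
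\end{proof}

Theorem~\ref{thm:all} follows from Lemmas~\ref{lem:open}, \ref{lem:root} and~\ref{lem:split}. Theorem~\ref{thm:free} follows in the same way, with Lemma~\ref{lem:ties} in place of Lemma~\ref{lem:open}.

\subsection{From degenerate galaxies to nodal coverings}

\begin{proof}[of Proposition~\ref{pro:deg}]
As before, distinguish a point of color 0 on the boundary of each face, so that there are no automorphisms.

Cut the sphere along a loop of length 0 at a vertex of order $e$, and contract the two copies of the loop. We get two planar maps with unchanged perimeters. The vertex is split into two vertices whose orders add up to $e-1$. The loop shrinks into a white corner on its right side, and into a black corner on its left side.

After all loops of length 0 have been cut, the pieces are planar galaxies, and the loops connect them into a tree. The loops of one color form a subtree, spanning the pieces that contain this color. So we have a nodal covering of orders $\be$.

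We now count the ways to restore the loops. This is done independently for each color. Suppose that color $c$ has $s$ vertices, of orders $\rho_1,\ldots,\rho_s$ with sum $\rho$. If $s=1$, there is nothing to do and (\ref{eq:mult}) equals 1. Otherwise, let the first vertex be the one nearest to $W_1$ in the tree of the nodal covering. The loops must form a tree on the $s$ vertices, which we root at the first.

Each loop has $W_1$ on its left. So it joins a white corner of a vertex to a black corner of the parent of that vertex. The white corners can be chosen in $\rho_2\cdots\rho_s$ ways. If the $i$th vertex has $j_i$ children, their loops are arranged in ordered lists in its $\rho_i$ black corners. This can be done in $\rho_i^{(j_i)}=\rho_i(\rho_i+1)\cdots(\rho_i+j_i-1)$ ways. Every such choice gives a degenerate galaxy, and each is obtained once.

By Pr\"ufer's code, the number of trees with $j_i$ children at the $i$th vertex is the multinomial coefficient below. By Vandermonde's identity for rising factorials, the total is
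\[
\rho_2\cdots\rho_s\sum_{j_1,\ldots,j_s}\binom{s-2}{j_1-1,j_2,\ldots,j_s}\prod_{i=1}^s\rho_i^{(j_i)}
=\rho_1\cdots\rho_s\,(\rho+1)^{(s-2)}.
\]
Since $\rho+s-2=e_c-1$, this is (\ref{eq:mult}). \hfill$\Box$
\end{proof}

\section{Concluding remarks}

1) For resonant $(\bx,\by)$ and distinct critical values, the ordinary coverings are singled out among the nodal ones by the absence of collisions, which is not a local rule. Proposition~\ref{pro:no} uses coinciding critical values, so it does not exclude a different, local model for these ordinary coverings. We do not know whether one exists.

2) In positive genus, Theorem~\ref{thm:all} keeps the coherence condition of \cite{DPS}, and we have no analog of Theorem~\ref{thm:free}. A loop of length 0 need no longer separate the surface, so the perturbation of Lemma~\ref{lem:ties} does not resolve all collisions.

\end{document}
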